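# Uniform improvement of model selection by model averaging for arbitrary linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an estimator selected by an information criterion can be replaced by a model average whose mean squared error is smaller at every parameter value. Consider the normal linear model with known variance, any finite list of candidate models and any penalty that increases with inclusion. Such an average exists unless the list consists of exactly two nested models whose dimensions differ by one or two, and in that case no average improves on selection. Earlier results required nested candidates separated by at least three dimensions. For the usual penalties, if the list has a smallest member and another with at least three more dimensions, the improved estimator has a closed form and the variance may be estimated. Uniform improvements are also obtained for forward selection, regression trees and the focused information criterion.

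## 1. Introduction

An analyst with several candidate regression models can either select one, using a criterion such as AIC, BIC or Mallows' $C_p$, or average the fitted models with nonnegative weights. Averaging is widely believed to be more accurate. Breiman (1996a) observed in extensive experiments that a stacked combination has smaller error than the best single model chosen from the data. This raises a basic question: given a list of models and a selection criterion, is there an average of the same models whose risk is smaller *whatever the true mean*?

Most of the theory of model averaging addresses a different comparison. Hansen (2007) studied asymptotic optimality of the weights. Leung and Barron (2006), Dalalyan and Salmon (2012) and Bellec (2018) bounded the risk of an average by that of the best fixed candidate plus a remainder. Peng and Yang (2022) and, for nonnested models, Cui and Yang (2026) examined how much averaging can improve on selection at the oracle level. Results of these kinds do not order the risk functions of two feasible procedures in finite samples.

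Exact orderings are scarce. Kempthorne (1984) showed that one selection rule cannot be uniformly improved by another. Sclove, Morris and Radhakrishnan (1972) improved the preliminary-test estimator, which chooses between two nested models, when their dimensions differ by at least three. To our knowledge, the strongest result is that of Chen, Klusowski and Tan (2023). They proved that a form of stacking dominates AIC- and BIC-type selection if the variance is known, the models are nested, and *every* two consecutive dimensions differ by at least three. They left open whether this separation is needed. Their theorem does not cover all-subsets regression, nonnested lists, or the addition of one variable at a time.

These results do not extend readily, for three reasons:

(i) Their proofs use the orthogonal increments of a nested list.

(ii) Their gain comes from the Stein effect, which requires three dimensions and a submodel to shrink toward.

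(iii) Although discontinuous estimators are typically inadmissible among all estimators [Cohen (1965), Andrews and Mikusheva (2022)], such arguments do not show that a better estimator can be found among the averages. We shall see that sometimes it cannot.

Our starting point is the formulation that Zhang and Liang (2011) used for generalized additive partial linear models, following Claeskens and Hjort (2003) and Hjort and Claeskens (2003). In it, all submodel estimators are linear images of one normal vector, and their risks are estimated without bias. Selection is an average with indicator weights, and these weights can be smoothed. We use this idea to compare risk functions exactly, in two ways. First, the unbiased risk estimate of a smoothed estimator, in the limit of no smoothing, yields a closed-form improvement for arbitrary designs. Second, smoothing with a bandwidth that shrinks as the data move away from the origin yields an improvement without any Stein effect. Together with a converse, these give a complete answer for known variance.

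Section 2 describes the model and the two averaging estimators. Section 3 states the results, Section 4 gives examples, and Section 5 discusses what remains open. Conditions and proofs are collected in the Appendix.

## 2. Model framework and averaging estimators

Let $Y\sim N(\theta,\sigma^2I_n)$. The candidate models are distinct linear subspaces $V_1,\dots,V_M$ of $R^n$, $M\ge2$, with orthogonal projections $P_1,\dots,P_M$. None of them needs to contain $\theta$.

Let $\hat\sigma^2$ be independent of $(P_1Y,\dots,P_MY)$, with $\nu\hat\sigma^2/\sigma^2\sim\chi^2_\nu$. The residual mean square of a correct model containing all the candidates is an example. For known variance, put $\hat\sigma^2=\sigma^2$ and $\nu=\infty$. Given penalties $c_1,\dots,c_M$, the selected model is

$$
s=\arg\min_j\{\|Y-P_jY\|^2+\hat\sigma^2c_j\},\tag{2.1}
$$

and the selection estimator is $P_sY$. Ties have probability zero and are broken by the smallest index. Up to a constant, $c_j=2\dim V_j$ gives $C_p$ or AIC, and $c_j=(\log n)\dim V_j$ gives BIC.

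A *model average* is an estimator

$$
\sum_{j=1}^Mw_jP_jY,\qquad w_j\ge0,\quad\sum_{j=1}^Mw_j=1,\tag{2.2}
$$

where the weights are measurable functions of the data. The risk of $\hat\theta$ is $R(\hat\theta)=E\|\hat\theta-\theta\|^2$. One estimator *strictly dominates* another if its risk is smaller at every parameter value.

Our first estimator applies when $V_1$ is contained in every candidate, as when some variables are always retained. With $e_j=\dim V_j-\dim V_1$ and $0/0=0$, define

$$
\hat\theta_a=P_sY-\frac{a\hat\sigma^2(e_s-2)_+}{\|(P_s-P_1)Y\|^2}\,(P_s-P_1)Y.\tag{2.3}
$$

This is James–Stein shrinkage toward the smallest model, carried out as if the selected model had been fixed in advance.

Our second estimator is defined for $\sigma=1$ in a wider setting. Let $A_1Y,\dots,A_MY$ be linear estimators of a target $B\theta$ under squared error loss, and let $s(y)\in\{1,\dots,M\}$ be any measurable selection rule. The setting above has $A_j=P_j$ and $B=I_n$. Write

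$$
J(y,x)=(A_{s(x)}-A_{s(y)})y
$$

for the change in the estimate at $y$ when the model is selected from $x$ instead. For $0<\gamma\le1$, call $x$ and $y$ *$\gamma$-separated* if $\|J(y,x)\|\ge\gamma$ and $\|J(x,y)\|\ge\gamma$.

For $0<\epsilon\le\gamma$, let $Q(y,\cdot)$ be the uniform density on the closed ball with center $y$ and radius $h(y)=\epsilon(1+\|y\|)^{-12}$. Given a set $\Omega\subset R^n$, put

$$
K(y,x)=\min\{Q(y,x),Q(x,y)\}\,I(x,y\in\Omega\text{ and }x,y\text{ are }\gamma\text{-separated}),\tag{2.4}
$$

and define

$$
\tilde\mu=A_{s(Y)}Y+\frac12\int K(Y,x)J(Y,x)\,dx.\tag{2.5}
$$

The kernel $K$ is symmetric, as in the Metropolis algorithm, and $\int K(y,x)\,dx\le1$. Hence $\tilde\mu$ is a model average. It perturbs the data slightly, selects again, and gives equal weight to the two selected models if their fits differ enough. This resembles bagging [Breiman (1996b)], whose smoothing of hard decisions was analyzed by Bühlmann and Yu (2002). The symmetry of $K$ and the decay of $h$ are what make a uniform comparison possible.

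## 3. Model selection versus model averaging

### 3.1. Information criteria

Condition (C2) in the Appendix requires a smallest model, and a penalty that increases with $e_j$ while the penalty per added parameter does not increase. The penalties of AIC, $C_p$ and BIC have this property.

**Theorem 1.** *Suppose that* (C2) *holds, $0<a\le\min_{j>1}c_j/e_j$ and $a<2\nu/(\nu+2)$. Then $\hat\theta_a$ is a model average and, for all $(\theta,\sigma)$,*

$$
R(\hat\theta_a)\le R(P_sY)-a\Bigl(2-a\,\frac{\nu+2}{\nu}\Bigr)\sigma^2\,E\biggl\{\frac{\hat\sigma^2(e_s-2)_+^2}{\|(P_s-P_1)Y\|^2}\biggr\}.
$$

*If $\max_je_j\ge3$, then $\hat\theta_a$ strictly dominates $P_sY$.*

**Remark 1.** No nesting, orthogonality or spacing of the dimensions is assumed beyond the presence of a smallest model. For $C_p$ one can take $a=\nu/(\nu+2)$. The case $M=2$ is essentially the result of Sclove, Morris and Radhakrishnan (1972). Shrinkage by a data-dependent dimension is also known for projections onto convex cones [Sengupta and Sen (1991)], but those projections are continuous. Here the jumps of $P_sY$ contribute to the risk, as they do to the search degrees of freedom of Tibshirani (2015) and Mikkelsen and Hansen (2018). The main step is to show that this contribution has a favorable sign even between nonnested models.

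The next theorem is our main result. Condition (C1) only says that enlarging a model increases its penalty. If it fails, some candidate is almost surely never selected.

**Theorem 2.** *Suppose that $\sigma$ is known and* (C1) *holds.*

(i) *If $M=2$ and the two models are nested, with dimensions differing by one or two, then any model average whose risk nowhere exceeds that of $P_sY$ equals $P_sY$ almost surely.*

(ii) *For every other list, some model average strictly dominates $P_sY$.*

**Remark 2.** The averages in (ii) are given by formulas. For two nested models, (2.3) is used. For all other lists, (2.5) is used with small $\gamma$ and $\epsilon$, supplemented in some cases by a small weight on the largest model over a bounded set. The use of small modifications to obtain dominance goes back at least to Shao and Strawderman (1994).

**Remark 3.** The stacked estimator of Chen, Klusowski and Tan (2023) has the form (2.2), with the null model in the list. Part (i) therefore shows that their separation by three dimensions is necessary for a list of two models. Part (ii) shows that for three or more models no separation is needed, provided that the weights may be chosen differently.

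### 3.2. Greedy selection and focused selection

Estimator (2.5) does not require the rule (2.1), or a vector target. Suppose that only the focus parameter $\omega^{\mathrm T}\theta$ is of interest and that $\sigma=1$. Let the candidates $\omega^{\mathrm T}P_jY$ be distinct, with $P_M=I_n$, and put $b_j=(I_n-P_j)\omega$. The focused information criterion (FIC) is the unbiased risk estimate

$$
\mathrm{FIC}_j=(b_j^{\mathrm T}Y)^2-2\|b_j\|^2+\|\omega\|^2.\tag{3.1}
$$

**Theorem 3.** *Let $\sigma=1$ and $\Omega=R^n$. In either of the following cases, $\tilde\mu$ strictly dominates $A_{s(Y)}Y$ when $\gamma$ is sufficiently small and $\epsilon$ is sufficiently small given $\gamma$.*

(i) *$A_j=P_j$, $B=I_n$, and no candidate model contains another. The rule $s(y)$ is a function of the signs of finitely many quadratic forms in $y$ and is not almost surely constant.*

(ii) *$A_j=\omega^{\mathrm T}P_j$, $B=\omega^{\mathrm T}$, and $s$ minimizes* (3.1). *Two of the vectors $b_j$ are linearly independent.*

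**Remark 4.** For likelihood estimation under local misspecification, the limiting risk of a model average for a focus parameter is a constant plus a risk of the form in (ii) [Hjort and Claeskens (2003)]. Thus (ii) is also a statement about that limit problem, even though the target is a scalar.

## 4. Examples

*All subsets, orthonormal design.* Let $\sigma=1$ and let the candidates be all coordinate subspaces of $R^n$. AIC retains $Y_i$ when $Y_i^2>2$. By Theorem 2, averaging cannot improve on this rule when $n=1$, but it can for every $n\ge2$.

The gain from Theorem 1 can be substantial. Take $a=1$ and $\theta=0$. The losses of $P_sY$ and $\hat\theta_1$ are $u=\|P_sY\|^2$ and $\{1-(e_s-2)_+/u\}^2u$. As $n\to\infty$, the law of large numbers gives $e_s/n\to\Pr(\chi_1^2>2)$ and $u/n\to\Pr(\chi_3^2>2)$. The ratio of the risks therefore tends to

$$
\{1-\Pr(\chi_1^2>2)/\Pr(\chi_3^2>2)\}^2\approx0.53,
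$$

while the risk is increased at no $\theta$.

*Smoothed AIC and BIC.* In the same design, weights proportional to $\exp(-\mathrm{AIC}_j/\beta)$, with fixed $\beta>0$, act separately and identically on each coordinate. Considering $\theta=(t,\dots,t)^{\mathrm T}$ and applying Theorem 2(i) with $n=1$, we see that these weights never dominate AIC. The same argument applies to BIC. The familiar smoothed weights thus cannot replace the estimators of Section 2.

*Greedy procedures.* Best subset regression of size $m$, forward selection stopped after $m$ steps, and a least squares regression tree grown to $m$ leaves all choose among models of equal dimension by comparing quadratic forms in $Y$. For the first two, we assume that any $m$ regressors are linearly independent. By Theorem 3(i), each is strictly dominated by an average of the models it would select from perturbed data, unless its choice is almost surely constant. No sample splitting is needed.

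## 5. Discussion

For known variance, we have identified all lists of linear models for which selection by an information criterion can be uniformly improved by averaging. The only exceptions are preliminary tests of one or two linear restrictions.

The results have limits. The gain in Theorem 1 is explicit, but the gain from (2.5) may be very small, and we give no numerical values for $\gamma$ and $\epsilon$. We have not shown that cross-validated stacking itself dominates selection. Theorems 2 and 3 assume known variance, and the classification with estimated variance remains open for lists not covered by Theorem 1.

## Appendix

Let $\phi_\theta$ be the $N(\theta,I)$ density. The generic positive constants $\kappa$ and $C$ may depend on the candidates, the selection rule and $\gamma$, but not on $\theta$, $\epsilon$ or $t$.

### A.1. Conditions

(C1) If $V_j\subsetneq V_k$, then $c_j<c_k$.

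(C2) $V_1\subset V_j$ for all $j$, and $c_j=c(e_j)$. Here $c(0)=0$, $c$ is strictly increasing, and $c(e)/e$ is nonincreasing over the positive values among the $e_j$.

The third condition concerns the setting of (2.5), and we shall verify it wherever it is used. Let $W\ne\{0\}$ be a subspace of $R^n$ and $\Pi$ the projection onto $W^\perp$. For some $\rho'>0$, let

$$
\Omega=\{y:\|\Pi y\|\le\rho'\}.
$$

In particular, $\Omega=R^n$ if $W=R^n$.

A segment is *$\gamma$-switching* if every division of it into equal steps of length at most $\gamma$ has two consecutive points that are $\gamma$-separated. A pair of vectors $(p,q)$ is a *switching pair* if there are $\gamma,t_0>0$ such that, for every $t\ge t_0$, the set

$$
\{(\xi,\xi'):\|\xi\|,\|\xi'\|\le t_0,\ [tp+\xi,\,tq+\xi']\text{ lies in }\Omega\text{ and is }\gamma\text{-switching}\}\tag{A.1}
$$

has Lebesgue measure at least $\gamma$. This property is preserved if $\gamma$ is decreased or $t_0$ is increased.

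(C3) For every nonzero $u\in W$, there is a switching pair with $p^{\mathrm T}u>0$ and $q^{\mathrm T}u>0$.

### A.2. Technical lemmas

Lemma A.1 is used for Theorem 1. Lemmas A.2–A.4 are used for Theorems 2 and 3.

**Lemma A.1.** *Assume* (C2)*, and replace $\hat\sigma^2$ in* (2.1) *by a constant $v>0$. Put*

$$
\delta_j=(P_j-P_1)y,\quad u_j=\|\delta_j\|^2,\quad\ell_j=(e_j-2)_+,\quad G=\ell_s\delta_s/u_s,\quad F=\|G\|^2=\ell_s^2/u_s.
$$

*Then $E\{G^{\mathrm T}(Y-\theta)\}\ge\sigma^2EF$. Moreover, $F$ is nonincreasing in $v$ for each $y$.*

**Proof.** If $e_j\ge e_k$ and $\ell_k>0$, then (C2) gives

$$
1\le c_j/c_k\le e_j/e_k\le\ell_j/\ell_k\le\ell_j^2/\ell_k^2.\tag{A.2}
$$

The rule $s$ maximizes $f_j=u_j-vc_j$. Put $\Phi=\max_jf_j$, so that $\Phi\ge f_1=0$, and put $U_j=\Phi+vc_j$. Then $U_j-u_j=\Phi-f_j\ge0$. Let $\psi_j=\ell_j/U_j$ if $\ell_j>0$, and $\psi_j=0$ otherwise. Each $\psi_j$ is bounded and locally Lipschitz, and $G=\psi_s\delta_s$.

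By (A.2), $e_j\ge e_k$ implies both $U_j\ge U_k$ and $\psi_jU_j^{1/2}\ge\psi_kU_k^{1/2}$. Since $\delta_j^{\mathrm T}\delta_k\le(U_jU_k)^{1/2}$, we obtain, for all $j$ and $k$,

$$
\begin{aligned}
(\psi_j\delta_j-\psi_k\delta_k)^{\mathrm T}(\delta_j-\delta_k)
&\ge(\psi_jU_j^{1/2}-\psi_kU_k^{1/2})(U_j^{1/2}-U_k^{1/2})-\psi_j(\Phi-f_j)-\psi_k(\Phi-f_k)\\
&\ge-\psi_j(\Phi-f_j)-\psi_k(\Phi-f_k).
\end{aligned}\tag{A.3}
$$

Now smooth the indicator weights. For $\beta>0$, let $w_j=e^{f_j/\beta}/\sum_ke^{f_k/\beta}$ and $G_\beta=\sum_jw_j\psi_j\delta_j$. We have $\nabla f_j=2\delta_j$, and $\nabla\Phi=2\delta_s$ almost everywhere. Hence, almost everywhere,

$$
\operatorname{div}G_\beta=\sum_{j:\ell_j>0}w_j\Bigl(\frac{\ell_je_j}{U_j}-\frac{2\ell_j\delta_s^{\mathrm T}\delta_j}{U_j^2}\Bigr)+\frac1\beta\sum_{j,k}w_jw_k(\psi_j\delta_j-\psi_k\delta_k)^{\mathrm T}(\delta_j-\delta_k).
$$

As $\beta\to0$, the first sum tends to $F$ almost everywhere, and it is bounded by $C(1+\|y\|^2)$. By (A.3), the second term is at least

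$$
-2\sum_j\psi_j\,\frac{\Phi-f_j}{\beta}\,e^{-(\Phi-f_j)/\beta},
$$

which is uniformly bounded and tends to zero.

The function $G_\beta$ is locally Lipschitz, and it and its derivatives have polynomial growth. The identity of Stein (1981) therefore gives $E\{G_\beta^{\mathrm T}(Y-\theta)\}=\sigma^2E\operatorname{div}G_\beta$. The first assertion follows by dominated convergence.

For the second, let $j$ and $k$ be selected at $v$ and $v'>v$, respectively. The two optimality inequalities imply $c_j\ge c_k$, and so $e_j\ge e_k$. There is nothing to prove if $\ell_k=0$. Otherwise, optimality of $k$ gives $u_j-u_k\le v'(c_j-c_k)$ and $u_k\ge v'c_k$. Thus $u_j/u_k\le c_j/c_k\le\ell_j^2/\ell_k^2$, as required. $\square$

**Lemma A.2.** *Assume* (C3)*. For all sufficiently small $\gamma$, there are constants $\kappa_0,C_0,t_1>0$ with the following property. For every unit vector $u\in W$, every $t\ge t_1$ and every $\epsilon\le\gamma$, the set*

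$$
T(t,u)=\{y\in\Omega:\|y\|\le C_0t,\ u^{\mathrm T}y\ge\kappa_0t\}
$$

*satisfies*

$$
\int_{T(t,u)}\int K(y,x)\,dx\,dy\ge\kappa\,\epsilon^{n+1}t^{-13(n+1)}.
$$

**Proof.** By compactness of the unit sphere of $W$, there are finitely many switching pairs and a constant $\kappa_0>0$ such that each $u$ has $p^{\mathrm T}u,\,q^{\mathrm T}u\ge2\kappa_0$ for one of them. Choose $\gamma$ and $t_0$ valid for all these pairs, and put $t_1=\max(1,t_0,t_0/\kappa_0)$. For a suitable $C_0$ and all $t\ge t_1$, the segments in (A.1) lie in $T(t,u)$.

Put $h_t=\epsilon(1+C_0t)^{-12}$ and $N=\lceil2C_0t/h_t\rceil$, so that $N\le Ct^{13}/\epsilon$. Divide each segment at the points

$$
y_i=(1-i/N)(tp+\xi)+(i/N)(tq+\xi'),\qquad i=0,\dots,N.
$$

The steps have length at most $h_t\le\gamma$. Hence, for some $i$, the points $y_i$ and $y_{i+1}$ are $\gamma$-separated on a subset of (A.1) with measure at least $\gamma/N$.

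The affine map $(\xi,\xi')\mapsto(y_i,y_{i+1})$ has Jacobian $N^{-n}$, so the image of this subset has measure at least $\gamma N^{-n-1}$. Since $h_t\le h\le1$ on $T(t,u)$, the kernel $K$ is at least the reciprocal of the volume of the unit ball on this image. The bound follows. $\square$

Write $\theta=\theta_1+\theta_2$, where $\theta_1\in W$ and $\theta_2\in W^\perp$. Put $r=\|\theta\|$, $r_1=\|\theta_1\|$ and $r_2=\|\theta_2\|$. Let $D(\theta)$ be the risk of (2.5) minus the risk of $A_{s(Y)}Y$.

**Lemma A.3.** *Assume* (C3)*, and fix $\gamma$ as in Lemma A.2. There are $r_0>1$ and $\epsilon_0>0$ such that the following hold for $\epsilon\le\epsilon_0$.*

(a) *If $r\ge r_0$ and $r_1\ge r^{3/5}$, then $D(\theta)\le-\epsilon^{n+1}\phi_\theta(0)\exp(\kappa r_1^2)$.*

(b) *If $r\ge r_0$ and $r_1<r^{3/5}$, then $D(\theta)\le\epsilon^{n+2}\phi_\theta(0)\exp(\rho'r+Cr^{14/15})$.*

(c) *For every $r_*$, there are $\kappa_*,\epsilon_*>0$ such that $D(\theta)\le-\kappa_*\epsilon^{n+1}$ whenever $r\le r_*$ and $\epsilon\le\epsilon_*$.*

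*In particular, if $W=R^n$, then $D(\theta)<0$ for all $\theta$ once $\epsilon$ is sufficiently small.*

**Proof.** Define

$$
H_{jk}(y)=\{\|A_jy-B\theta\|^2-\|A_ky-B\theta\|^2\}\phi_\theta(y).
$$

At the point $y$, estimator (2.5) is a mixture of the midpoints $(A_{s(y)}+A_{s(x)})y/2$, with density $K(y,x)$, and of $A_{s(y)}y$, with the remaining mass. Jensen's inequality and the parallelogram identity give

$$
D(\theta)\le\iint K(y,x)\Bigl\{\frac12H_{s(x)s(y)}(y)-\frac14\|J(y,x)\|^2\phi_\theta(y)\Bigr\}\,dx\,dy.
$$

The integral converges absolutely. Since $K$ is symmetric and $H_{jk}=-H_{kj}$, interchanging $x$ and $y$ in half of the first term yields

$$
D(\theta)\le\frac14\iint K(y,x)\{H_{s(x)s(y)}(y)-H_{s(x)s(y)}(x)-\gamma^2\phi_\theta(y)\}\,dx\,dy.\tag{A.4}
$$

Put $\Lambda=(1+\|y\|)(1+r)$. For $\|\zeta-y\|\le h(y)$, we have

$$
|H_{jk}(\zeta)|\le C\Lambda^2\phi_\theta(\zeta),\qquad\|\nabla H_{jk}(\zeta)\|\le C\Lambda^3\phi_\theta(\zeta),\qquad\phi_\theta(\zeta)\le e^{h(y)\Lambda}\phi_\theta(y).
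$$

Call $y$ *regular* if

$$
C_1h(y)\Lambda^3=C_1\epsilon(1+\|y\|)^{-9}(1+r)^3\le1.
$$

For a sufficiently large constant $C_1$, the mean value theorem shows that the braces in (A.4) are at most $-\gamma^2\phi_\theta(y)/2$ whenever $y$ is regular and $K(y,x)>0$.

Let $\epsilon\le1/C_1$. If $y$ is not regular, then $1+\|y\|<(1+r)^{1/3}$ and $C_1\epsilon(1+r)^3>1$. If also $K(y,x)>0$, then both $\zeta=x$ and $\zeta=y$ lie in $\Omega$ and have norm at most $(1+r)^{1/3}$. Therefore

$$
\phi_\theta(\zeta)\le\phi_\theta(0)\exp\{(1+r)^{1/3}r_1+\rho'r_2\}.
$$

The irregular points occupy a volume of at most $C(1+r)^{n/3}$. If there are any, we may multiply the bound on their contribution by $\{C_1\epsilon(1+r)^3\}^{n+2}>1$. In all cases,

$$
\begin{aligned}
D(\theta)\le{}&-\frac{\gamma^2}8\int_{y\text{ regular}}\int K(y,x)\phi_\theta(y)\,dx\,dy\\
&+C\epsilon^{n+2}(1+r)^C\phi_\theta(0)\exp\{(1+r)^{1/3}r_1+\rho'r_2\}.
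\end{aligned}\tag{A.5}
$$

Dropping the first term proves (b).

For (a), take $u=\theta_1/r_1$ and $t=\kappa_0r_1/C_0^2$. If $r$ is large, then $t\ge t_1$, and every $y\in T(t,u)$ satisfies $\|y\|\ge\kappa_0t\ge(1+r)^{1/3}$ and so is regular. On this set,

$$
\log\frac{\phi_\theta(y)}{\phi_\theta(0)}=\theta^{\mathrm T}y-\frac{\|y\|^2}2\ge\frac{\kappa_0^2r_1^2}{2C_0^2}-\rho'r.
$$

Apply Lemma A.2 to the first term of (A.5). Because $r_1\ge r^{3/5}$, each of $\log r$, $r$ and $(1+r)^{1/3}r_1$ is $o(r_1^2)$ as $r\to\infty$. This proves (a), with $r_0$ independent of $\epsilon$.

For (c), every point is regular when $r\le r_*$ and $C_1\epsilon(1+r_*)^3\le1$, so the second term of (A.5) can be omitted. Apply Lemma A.2 with $t=t_1$ and any $u$. On that bounded set, $\phi_\theta$ is bounded away from zero uniformly for $r\le r_*$.

Finally, if $W=R^n$, then $r_1=r$, and (a) and (c) cover every $\theta$. $\square$

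**Lemma A.4.** *Let $A_j=P_j$ and $W=R^n$. Suppose that either no candidate contains another, or $s$ is given by* (2.1) *with $\hat\sigma^2=1$ and* (C1) *holds. Suppose also that there are indices $j_1\ne j_2$ and two nonempty open cones, each symmetric about the origin, with the following property: for each $p$ in the $i$th cone and all large $t$, the rule $s$ equals $j_i$ on the unit ball about $tp$. Then* (C3) *holds.*

**Proof.** Given $u\ne0$, openness and symmetry allow us to choose $p$ in the first cone and $q$ in the second with $p^{\mathrm T}u>0$ and $q^{\mathrm T}u>0$. Let $\xi$ and $\xi'$ be independent and uniform on the unit ball, and put $X=tp+\xi$ and $X'=tq+\xi'$. For large $t$, we have $s(X)\ne s(X')$. Every division of $[X,X']$ thus has consecutive points $x,y$ with $s(x)=j\ne k=s(y)$. It remains to bound their separation.

Suppose that $V_j$ and $V_k$ are not nested. Then $P_j-P_k$ has both a positive and a negative eigenvalue, so its kernel $L$ has codimension at least two. If $(1-\lambda)X+\lambda X'$ is within distance $\varsigma$ of $L$ for some $\lambda\in[1/2,1]$, then $X'$ is within distance $2\varsigma$ of the proper subspace spanned by $L$ and $X$. Given $X$, this event has probability at most $C\varsigma$. The case $\lambda\in[0,1/2]$ is symmetric.

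We can therefore fix $\varsigma>0$, independently of $t$, so that with probability at least $1/2$ the segment stays at distance at least $\varsigma$ from all these kernels. On such a segment, $\|(P_j-P_k)y\|\ge\kappa\varsigma$ for every nonnested pair.

If $V_j$ and $V_k$ are nested, then $s$ is given by (2.1), and the two criterion values coincide at some $\zeta\in[x,y]$. Thus $\|(P_j-P_k)\zeta\|^2=|c_j-c_k|>0$. When $\|x-y\|\le\gamma$, both jumps are at least $|c_j-c_k|^{1/2}-\gamma$.

Hence, for small $\gamma$ and all large $t$, the segment is $\gamma$-switching with probability at least $1/2$. So $(p,q)$ is a switching pair. $\square$

### A.3. Proof of Theorem 1

Use the notation of Lemma A.1 with $v=\hat\sigma^2$. Since $u_s\ge\hat\sigma^2c_s$, the weight $a\hat\sigma^2\ell_s/u_s$ that (2.3) assigns to $P_1Y$ lies in $[0,1]$. Thus $\hat\theta_a=P_sY-a\hat\sigma^2G$ is a model average.

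Because $G\in V_s$, we have $G^{\mathrm T}(P_sY-\theta)=G^{\mathrm T}(Y-\theta)$. Applying Lemma A.1 conditionally on $\hat\sigma^2$ gives

$$
R(\hat\theta_a)-R(P_sY)\le a^2E(\hat\sigma^4F)-2a\sigma^2E(\hat\sigma^2F).
$$

These expectations are finite because $\hat\sigma^2F$ is bounded.

Reweight the distribution of $\hat\sigma^2$ by $\hat\sigma^2/\sigma^2$. Under the new distribution, $\hat\sigma^2$ has mean $\sigma^2(\nu+2)/\nu$. For fixed values of the projections, it has nonpositive covariance with $F$, since $F$ is nonincreasing in $\hat\sigma^2$. It follows that

$$
E(\hat\sigma^4F)\le\frac{\nu+2}{\nu}\,\sigma^2E(\hat\sigma^2F),
$$

which proves the risk bound.

Finally, let $V_j$ have the largest dimension. If $p\in V_j$ lies in no other candidate, then $j$ is selected in a neighborhood of $tp$ for large $t$. Hence $j$ is selected with positive probability, and $E(\hat\sigma^2F)>0$ when $e_j\ge3$. $\square$

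### A.4. Proof of Theorem 2

By rescaling, take $\sigma=1$.

**Proof of (ii).** We distinguish three cases.

*Case 1: no candidate contains all the others.* There are then at least two candidates that are maximal under inclusion. For each maximal $V_j$, the set

$$
\{p:\|P_jp\|>\|P_kp\|\text{ for all }k\ne j\}
$$

is an open cone symmetric about the origin. It is nonempty, since it contains every point of $V_j$ that lies in no other candidate. For $p$ in this cone, the rule (2.1) selects $j$ on the unit ball about $tp$ for all large $t$. Lemmas A.4 and A.3 give the result.

*Case 2: there are two nested models, with dimensions differing by at least three.* Subtract the smaller penalty from both penalties. Then (C2) holds, and Theorem 1 applies with a small $a$.

*Case 3: $M\ge3$ and $V_M$ contains all the others.* Replacing $Y$ by $P_MY$ changes every loss by the same constant, so we may assume that $V_M=R^n$. Put

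$$
W=V_1+\dots+V_{M-1},\qquad\rho_k=(c_M-c_k)^{1/2}\quad(k<M),\qquad\rho=\max_{k<M}\rho_k.
$$

Since $M\ge3$, we have $W\ne\{0\}$. If $W=V_{j_0}$ for some $j_0<M$, then another candidate is strictly contained in $V_{j_0}$, so that $\rho_{j_0}<\rho$ by (C1). In that case choose $\rho'\in(\rho_{j_0},\rho)$. Otherwise, put $\rho'=\rho/2$.

We first verify (C3). We have $s(y)=M$ exactly when $\|(I-P_k)y\|>\rho_k$ for all $k<M$. If $s(x)=M$, $s(y)=k<M$ and $\|x-y\|\le\gamma\le\min_k\rho_k/2$, then $x$ and $y$ are $\gamma$-separated. Thus any segment from a point where $s\ne M$ to a point where $s=M$ is $\gamma$-switching.

Given a nonzero $u\in W$, choose $j<M$ with $P_ju\ne0$, and put $p=P_ju$. Choose $q\in W$ with $q^{\mathrm T}u>0$, outside every candidate that is a proper subspace of $W$. If $W=V_{j_0}$ with $j_0<M$, choose $z\in W^\perp$ with $\rho_{j_0}<\|z\|<\rho'$. Otherwise, put $z=0$.

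For $\xi$ in a small fixed ball about $0$, $\xi'$ in a small fixed ball about $z$, and all large $t$, we have $s(tp+\xi)\ne M$ and $s(tq+\xi')=M$. Both points lie in the convex set $\Omega$. This proves (C3). If $W=R^n$, then Lemma A.3 completes the proof.

Suppose now that $W\ne R^n$. Estimator (2.5) equals $P_sY$ outside $\Omega$. We modify it on the set

$$
\mathcal E=\{y:\|y\|<\rho,\ \|\Pi y\|>\rho'\},
$$

which is disjoint from $\Omega$, by using $(1-\eta)P_sY+\eta Y$ there, with $\eta=\epsilon^{n+2}$. The result is a model average. Its risk exceeds that of $P_sY$ by $D(\theta)+D_1(\theta)$, where

$$
D_1(\theta)=\eta\int_{\mathcal E}\{\eta\|y-P_sy\|^2-2(y-P_sy)^{\mathrm T}\theta\}\phi_\theta(y)\,dy.
$$

On $\mathcal E$ we have $s\ne M$, and so $P_sy\in W$. Therefore

$$
D_1(\theta)\le\eta\int_{\mathcal E}(\rho^2+2\rho r_1-2y^{\mathrm T}\theta_2)\phi_\theta(y)\,dy\le C\epsilon^{n+2}(1+r)e^{\rho r}\phi_\theta(0).\tag{A.6}
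$$

If $r_1\ge r^{3/5}$, then Lemma A.3(a) and (A.6) show that $D+D_1<0$ for all large $r$, uniformly in $\epsilon\le\epsilon_0$.

Next let $r_1<r^{3/5}$, so that $r_2\ge r-r^{3/5}$. Fix $\rho''\in(\rho',\rho)$. The cap

$$
\{y:\|y\|<\rho,\ y^{\mathrm T}\theta_2>\rho''r_2\}
$$

lies in $\mathcal E$, and its volume is positive and does not depend on $\theta$. For large $r$, the factor in parentheses in (A.6) is at most $-1$ on this cap, and there

$$
\phi_\theta(y)\ge\phi_\theta(0)\exp(\rho''r_2-\rho r_1-\rho^2/2).
$$

Wherever that factor is positive, it is at most $C(1+r)$, and $y^{\mathrm T}\theta_2\le\rho^2/2+\rho r_1$. At such points, $\phi_\theta(y)\le C\phi_\theta(0)e^{2\rho r_1}$. Consequently, for large $r$,

$$
D_1(\theta)\le-\epsilon^{n+2}\phi_\theta(0)\exp(\rho''r-Cr^{3/5}).
$$

Since $\rho''>\rho'$, Lemma A.3(b) again gives $D+D_1<0$ for large $r$, uniformly in $\epsilon\le\epsilon_0$.

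We have thus found $r_*$, independent of $\epsilon$, such that $D+D_1<0$ for $r\ge r_*$. For $r\le r_*$, Lemma A.3(c) and (A.6) give $D+D_1\le-\kappa_*\epsilon^{n+1}+C\epsilon^{n+2}$, which is negative for small $\epsilon$. This proves (ii).

**Proof of (i).** Let $V_1\subset V_2$ and $X=(P_2-P_1)Y$, and identify the range of $P_2-P_1$ with $R^d$, where $d\le2$. A model average has the form $P_1Y+w(Y)X$ with $0\le w\le1$. Selection corresponds to $w=I(\|X\|>\rho)$, where $\rho^2=c_2-c_1$.

Consider only means $\theta\in R^d$, and let $\bar w(X)=E\{w(Y)\mid X\}$, which does not depend on $\theta$. By Jensen's inequality, replacing $w$ by $\bar w$ does not increase the risk. Since $0\le w\le1$, it suffices to prove that $\bar w(x)=I(\|x\|>\rho)$ almost everywhere.

Put $\psi(x)=\{1-\bar w(x)\}\|x\|\ge0$ for $\|x\|>\rho$. The assumed risk inequality reads

$$
\int_{\|x\|>\rho}\Bigl\{\psi^2-2\psi\,\frac{x^{\mathrm T}(x-\theta)}{\|x\|}\Bigr\}\phi_\theta\,dx+\int_{\|x\|\le\rho}(\bar w^2\|x\|^2-2\bar w\,x^{\mathrm T}\theta)\phi_\theta\,dx\le0.\tag{A.7}
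$$

We integrate it against priors that avoid a large ball, using a cutoff argument of the type in Brown and Hwang (1982). For $L>T\ge\rho+1$, define

$$
\chi(\theta)=\min\Bigl\{1,\frac{(\log L^2-\log\|\theta\|)_+}{\log L}\Bigr\},\qquad\pi=\chi^2-I(\|\theta\|\le T),\qquad m=\phi_0*\pi.
$$

Then $\pi$ is nonnegative with compact support and vanishes for $\|\theta\|\le T$. Since $d\le2$, we have $\int\|\nabla\chi\|^2\to0$ as $L\to\infty$. Writing $\partial m$ for the outward radial derivative, integration of (A.7) against $\pi$ gives

$$
\int_{\|x\|>\rho}(\psi^2m+2\psi\,\partial m)\,dx\le2\rho\int_{\|x\|\le\rho}\int_{\|\theta\|>T}\|\theta\|\phi_\theta(x)\,d\theta\,dx\le CT^2e^{-(T-\rho)^2/2}.
$$

The convolution of $\phi_0$ with the indicator of a centered ball is radially nonincreasing. Also, $\pi=\chi^2$ wherever $\nabla\chi\ne0$. The Cauchy–Schwarz inequality therefore yields

$$
\partial m\ge-\|\phi_0*(2\chi\nabla\chi)\|\ge-2m^{1/2}(\phi_0*\|\nabla\chi\|^2)^{1/2},
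$$

and so

$$
\psi^2m+2\psi\,\partial m\ge\tfrac12\psi^2m-8\,\phi_0*\|\nabla\chi\|^2.
$$

As $L\to\infty$, $m(x)$ tends to the probability that an $N(x,I_d)$ vector has norm greater than $T$. This is at least $\Pr(Z>T-\|x\|)$, where $Z\sim N(0,1)$. By Fatou's lemma,

$$
\int_{\|x\|>\rho}\psi^2(x)\Pr(Z>T-\|x\|)\,dx\le CT^2e^{-(T-\rho)^2/2}.
$$

Suppose that, for some $\tau>0$, $\psi$ is positive on a subset of $\{\|x\|>\rho+\tau\}$ with positive measure. Then the left side is at least $\kappa T^{-1}e^{-(T-\rho-\tau)^2/2}$ for large $T$, which is a contradiction. Hence $\psi=0$ almost everywhere. Setting $\theta=0$ in (A.7) now shows that $\bar w=0$ almost everywhere on $\{\|x\|\le\rho\}$. $\square$

### A.5. Proof of Theorem 3

By Lemma A.3, it is enough to verify (C3) with $W=R^n$.

For (i), discard the quadratic forms that vanish identically. Outside the zero sets of the others, which have measure zero, each sign pattern defines an open cone symmetric about the origin, on which $s$ is constant. Since $s$ is not almost surely constant, it takes different values on two nonempty cones of this kind. Lemma A.4 applies.

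For (ii), we have $b_M=0$ and $b_k\ne0$ for $k<M$. With ties broken by the smallest index, $s(y)=M$ exactly when $|b_k^{\mathrm T}y|>\sqrt2\,\|b_k\|$ for all $k<M$. If $s(x)=M$ and $s(y)=k<M$, the two jumps have absolute values $|b_k^{\mathrm T}x|$ and $|b_k^{\mathrm T}y|$. When $\|x-y\|\le\gamma$, both are at least $(\sqrt2-\gamma)\|b_k\|$. Hence, for small $\gamma$, any segment from a point where $s\ne M$ to a point where $s=M$ is $\gamma$-switching.

Given $u\ne0$, the assumption provides $j<M$ such that $b_j$ is not parallel to $u$. Let $p$ be the projection of $u$ onto $b_j^\perp$, so that $p^{\mathrm T}u>0$. Choose $q$ with $q^{\mathrm T}u>0$ and $b_k^{\mathrm T}q\ne0$ for all $k<M$. For $\|\xi\|,\|\xi'\|\le1$ and all large $t$, we have $s(tp+\xi)\ne M$ and $s(tq+\xi')=M$. Thus $(p,q)$ is a switching pair, and (C3) holds. $\square$
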